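# Galois coverings with torsion-free group preserve the Krull–Gabriel dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastuszak proved that KG(R) ≤ KG(R/G) for every Galois covering of locally bounded categories. We prove equality for every torsion-free group G, and for many groups with torsion, with no further assumption on R. In fact the covering preserves and reflects every term of the Krull–Gabriel filtration. This answers a problem of Pastuszak. For torsion-free G we also describe the indecomposable pure-injective R/G-modules when the dimension is defined.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ge0$, and $R$ a locally bounded $K$-category. Let $G$ be a group of $K$-linear automorphisms of $R$ acting freely on objects, and put $A=R/G$. There may be infinitely many orbits.

The Krull–Gabriel filtration of an abelian category $\mathcal X$ starts with $\mathcal X_{-1}=0$. The term $\mathcal X_{\alpha+1}$ consists of the objects of finite length in $\mathcal X/\mathcal X_\alpha$, and one takes unions at limit ordinals. Let $\mathcal F(R)$ be the category of finitely presented contravariant functors on finite-dimensional $R$-modules. Then $\mathrm{KG}(R)$ is the least $\alpha$ with $\mathcal F(R)_\alpha=\mathcal F(R)$. If there is none, the dimension is undefined and we write $\mathrm{KG}(R)=\infty$.

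### Previous results

* Pastuszak [P2, Theorems 3.7, 3.8] showed that push-down induces an exact faithful functor $\Phi:\mathcal F(R)\to\mathcal F(A)$. Hence $\mathrm{KG}(R)\le \mathrm{KG}(A)$.
* He proved equality when $G$ is torsion-free with finitely many orbits and $R$ is locally support-finite and intervally finite ([P1], [P2, Theorems 4.12, 4.13]). These assumptions force every finite-dimensional $A$-module to be a push-down. They exclude even the universal cover of the Kronecker algebra.
* Sardar [Sa] obtained equality for skew group algebras of finite abelian groups, in the non-modular setting.
* Dimension zero is classical [Ga, MP]. Drozd and Ovsienko [DO] showed that coverings with torsion-free group preserve and reflect tameness, which does not determine KG.

Problem 7.4 of [P2] asks whether finiteness of $\mathrm{KG}(R)$ implies finiteness of $\mathrm{KG}(A)$, and whether the two are equal. It assumes, among other things, that the quiver of $R$ is a tree and that all weakly periodic modules are linear.

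### New results

Consider two conditions.

**(H1)** $G$ has no infinite locally finite subgroup.

**(H2)** If $p>0$, no element of order $p$ fixes the isomorphism class of a finite-dimensional indecomposable $R$-module.

Both hold if $G$ is torsion-free. In characteristic zero they hold whenever the finite subgroups of $G$ have bounded order.

**Theorem A.** *Assume (H1) and (H2). For every $T\in\mathcal F(R)$ and every ordinal $\alpha$,*
$$T\in\mathcal F(R)_\alpha\iff \Phi T\in\mathcal F(A)_\alpha .$$
*Moreover, $\mathrm{KG}(R)=\mathrm{KG}(A)$.*

A group acting freely on the vertices of an oriented tree is torsion-free. So both questions in [P2, Problem 7.4] have a positive answer, and the linearity assumption is unnecessary. As another special case, the trivial extension and the repetitive category of any finite-dimensional algebra have the same Krull–Gabriel dimension.

A *point* is an indecomposable pure-injective module. Ranked points and their ranks are defined in §2.3. If $\mathrm{KG}(R)$ is defined, every point of $R$ is ranked. The main tool is the following result, which needs neither (H1) nor (H2).

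**Theorem B.** *Let $M$ be a ranked point of $R$ whose stabilizer $H=\{h\in G: hM\cong M\}$ is not locally finite. Then $M$ is locally finite-dimensional, $H$ is virtually infinite cyclic, and $H$ has finitely many orbits on $\operatorname{supp}M$.*

Put $\Lambda=K[t,t^{-1}]$, and write $F_\lambda$ for push-down.

**Theorem C.** *Let $G$ be torsion-free and $\mathrm{KG}(R)$ defined. The points of $A$ are, without repetition:*

1. *one point $N_M$ for each orbit of points $M$ of $R$ with trivial stabilizer;*
2. *the modules $F_\lambda M\otimes_\Lambda V$, where $M$ represents an orbit of points with nontrivial (hence infinite cyclic) stabilizer, and $V$ is a point of $\Lambda$.*

*The points $N_M$ and $F_\lambda M\otimes_\Lambda K(t)$ have the same rank as the respective $M$.*

The modules in (2) with $\dim V<\infty$ are due to Dowbor and Skowroński [DS]. Theorem B is an analogue for pure-injective modules of Dowbor's stabilizer theorem for tame coverings [D2], where local finite-dimensionality is assumed. The use of infinite sums of finitely supported maps in Lemma 4.1 is in the spirit of [D1].

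Section 6 shows that (H2) cannot be dropped from the first assertion of Theorem A. I do not know whether the numerical equality holds for all groups.

## 2. Preliminaries

We abbreviate finite-dimensional to f.d., and write $D=\operatorname{Hom}_K(-,K)$, applied objectwise.

### 2.1 Coherent functors

A functor from all $R$-modules to vector spaces is *coherent* if it is the cokernel of a map $\operatorname{Hom}(Q,-)\to\operatorname{Hom}(P,-)$ with $P,Q$ f.d. Coherent functors form an abelian category $\mathcal C=\mathcal C(R)$, with exactness computed pointwise. They commute with products and filtered colimits. All subfunctors and subquotients below are coherent. For $x\in T(X)$ and $f:X\to Y$ we write $f(x)$ for $T(f)(x)$.

Projective presentations of $P$ and $Q$ show that $T\in\mathcal C$ factors through restriction to a finite full subcategory $W$. We call $W$ a *window* for $T$. Thus $T(f)$ is zero, or bijective, whenever $f$ is so on $W$. Also, $T(X)$ is naturally a subquotient of a finite sum of spaces $X(w)$.

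### 2.2 Standard facts

See [CB, He, Kr, Pr, Zi]. The decomposition in (F1) is in [DS, §2].

**(F1)** Points have local endomorphism rings. Locally f.d. modules are pure-injective and are direct sums of points. Modules of the form $\operatorname{Hom}_K(X,V)$ are pure-injective. A module $X$ is pure-injective if and only if it is a summand of a product of f.d. modules, if and only if every summation map $X^{(I)}\to X$ extends to $X^I$.

**(F2)** There is a duality $d:\mathcal C(R)\to\mathcal C(R^{op})$ with
$$(dT)(\operatorname{Hom}_K(X,V))\cong\operatorname{Hom}_K(T(X),V),$$
naturally in $T$, $X$ and the vector space $V$.

**(F3)** Let $\mathcal S\subseteq\mathcal C$ be a Serre subcategory, and $\mathcal D$ the class of modules it annihilates. A functor lies in $\mathcal S$ if and only if it vanishes on all points in $\mathcal D$. There are a locally coherent Grothendieck category $\mathcal G$, a duality $T\mapsto T^\vee$ from $\mathcal C/\mathcal S$ onto the finitely presented objects of $\mathcal G$, and a product-preserving full embedding $X\mapsto\hat X$ of $\mathcal D$ in $\mathcal G$, such that $T(X)=\operatorname{Hom}(T^\vee,\hat X)$. The pure-injectives in $\mathcal D$ correspond exactly to the injectives of $\mathcal G$.

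**(F4)** Every f.d. point supports a simple coherent functor. If $X$ is f.d. and every coherent functor that is nonzero on a point $N$ is nonzero on $X$, then $N$ is a summand of $X$.

**(F5)** A coherent functor on $\Lambda$-modules that vanishes on $K(t)$ has finite length modulo the functors of finite length. If a coherent functor on $\Lambda$-modules has finite length, there is a f.d. module on which all its nonzero subquotients are nonzero. (See [Pr, §5.2.1]. Here coherent functors are defined using finitely presented modules.)

We record the usual consequences of (F3).

**Lemma 2.1.**

(a) *If $S$ is simple in $\mathcal C/\mathcal S$, there is a unique point $M\in\mathcal D$ with $S(M)\ne0$. It determines $S$ up to isomorphism in $\mathcal C/\mathcal S$, and $S(M)$ is a simple $\operatorname{End}M$-module.*

(b) *In (a), let $0\neq m\in S(M)$ and let $Y\in\mathcal D$ be pure-injective. Every element of $S(Y)$ is the image of $m$ under a map $M\to Y$. There are maps $Y\to M^I\to Y$ whose composite induces the identity on $S(Y)$.*

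(c) *Let $m\in T(X)$ and $x\in T(U)$, with $U$ pure-injective. Suppose that $m\in T'(X)$ implies $x\in T'(U)$ for every $T'\subseteq T$. Then some map $X\to U$ sends $m$ to $x$.*

(d) *Two coherent functors that are nonzero on a point $N$ have a common subquotient that is nonzero on $N$.*

*Proof.* In (a), $\hat M$ is the injective envelope of the simple object $S^\vee$. The first part of (b) is injectivity of $\hat Y$. For the second, embed the $S^\vee$-isotypic socle of $\hat Y$ in some $\hat M^I$, and extend this embedding and its partial inverse by injectivity.

For (c) and (d) take $\mathcal S=0$. The hypothesis of (c) says that $\ker m\subseteq\ker x$ in $T^\vee$, so injectivity of $\hat U$ applies. In (d), choose nonzero maps $T_i^\vee\to\hat N$ for $i=1,2$. As $\hat N$ is uniform, some finitely generated subobject $Z$ of their pullback maps nontrivially to $\hat N$. Factor $Z$ by the sum of the kernels of its two projections. ∎

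### 2.3 Pairs

For $\alpha\ge-1$, let $\mathcal D_\alpha$ be the class of modules annihilated by $\mathcal C_\alpha$. An *$\alpha$-pair* $(S,M)$ consists of a functor $S\in\mathcal C$ that is simple in $\mathcal C/\mathcal C_\alpha$, together with its point $M\in\mathcal D_\alpha$. We then call $M$ *ranked*, of rank $\alpha+1$.

If $X\notin\mathcal D_{\alpha+1}$, then $X\in\mathcal D_\beta\setminus\mathcal D_{\beta+1}$ for a unique $\beta\le\alpha$, and $S(X)\ne0$ for some $\beta$-pair $(S,M)$. If $X$ is a point, then $X\cong M$.

### 2.4 Equivariant modules

Put $hX=X\circ h^{-1}$ and $(hT)(X)=T(h^{-1}X)$. The classes $\mathcal C_\alpha$ and $\mathcal D_\alpha$ are $G$-stable. If $(S,M)$ is an $\alpha$-pair and $H$ is the stabilizer of $M$, Lemma 2.1(a) gives
$$hS\cong S\text{ in }\mathcal C/\mathcal C_\alpha\quad(h\in H),\qquad S(hM)=0\quad(h\notin H).\tag{1}$$
In particular, if $e$ is an endomorphism of a module in $\mathcal D_\alpha$ with $S(e)=1$, then $S(he)=1$ for all $h\in H$.

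For $C\le G$, a *$C$-module* is an $R$-module $X$ with isomorphisms $\epsilon_c:cX\to X$ satisfying $\epsilon_{cc'}=\epsilon_c\circ c\epsilon_{c'}$. The group $C$ acts on $R$-maps between $C$-modules by ${}^cf=\epsilon_c\circ cf\circ\epsilon_c^{-1}$. The invariant maps are the *$C$-maps*. Pull-up identifies $R/C$-modules with $C$-modules. We use the same letter for an $A$-module and its pull-up. By (F1), pull-up to $R$, or to any $R/C$, preserves pure-injectivity.

Restriction from $G$ to $C$ has left adjoint $X\mapsto\bigoplus_{hC}hX$ and right adjoint $X\mapsto\prod_{hC}hX$. For $C=1$ these are $F_\lambda$ and $F_\rho$. Let $N$ be an $A$-module, and let $u_0:N\to X$ and $v_0:X\to N$ be $C$-maps. The $h$-components of their adjoints $u$ and $v$ compose to ${}^h(v_0u_0)$.

Put $\mathcal A=\mathcal C(A)$, and let $\mathcal E_\alpha$ be the class of $A$-modules annihilated by $\mathcal A_\alpha$. Define
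$$\Phi:\mathcal C\to\mathcal A,\qquad(\Phi T)(N)=T(N).$$
This functor is exact and sends $\operatorname{Hom}(P,-)$ to $\operatorname{Hom}(F_\lambda P,-)$. It is faithful because $X$ is an $R$-summand of $F_\lambda X$.

Composition with $D$ gives an equivalence $\mathcal C(R^{op})\simeq\mathcal F(R)$. Since $D$ commutes with $F_\lambda$ on f.d. modules, it identifies our $\Phi$ with that of [P2]. Conditions (H1) and (H2) pass to $R^{op}$. So it suffices to prove Theorem A for $\mathcal C$ and $\mathcal A$.

## 3. Periodic points

Fix an $\alpha$-pair $(S,M)$ with stabilizer $H$. Fix also an epimorphism $\operatorname{Hom}(P,-)\to S$, written $y\mapsto[y]$, with $P$ f.d. Conditions (H1) and (H2) are not used in this section.

For $h\in H$ choose an isomorphism $\theta^h:S\to hS$ in $\mathcal C/\mathcal C_\alpha$, and a subfunctor $\Gamma^h\subseteq S\oplus hS$ representing its graph. For $Y\in\mathcal D_\alpha$, the space $\Gamma^h(Y)$ is the graph of a bijection.

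The preimage of $\Gamma^h$ in $\operatorname{Hom}(P\oplus hP,-)$ is the image of a representable functor. So there are f.d. modules and maps $P\to Q^h\leftarrow hP$ such that, for every module $Y$,
$$y:P\to Y\text{ and }y':hP\to Y\text{ extend jointly to }Q^h\iff([y],[y'])\in\Gamma^h(Y).\tag{2}$$

Let $(g_n)$ be a sequence of distinct elements of $H$, indexed by $\mathbb N$ or $\mathbb Z$, with $g_0=1$. Suppose that $h_n=g_n^{-1}g_{n+1}$ takes finitely many values. Put
$$S_n=g_nS,\qquad P_n=g_nP,\qquad \Gamma_n=g_n\Gamma^{h_n},\qquad Q_n=g_nQ^{h_n}.$$
Let $U$ be the colimit of the diagram
$$\cdots\leftarrow P_n\to Q_n\leftarrow P_{n+1}\to\cdots .$$
It is a quotient of $\bigoplus Q_n$. As $G$ acts freely on objects, $U$ is locally f.d.

Let $x_n\in S_n(U)$ be the class of $P_n\to U$, so that $(x_n,x_{n+1})\in\Gamma_n(U)$. Choose nonzero elements $m_n\in S_n(M)$ with $(m_n,m_{n+1})\in\Gamma_n(M)$. By (2) there is $f:U\to M$ with $f(x_n)=m_n$ for all $n$.

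**Lemma 3.1.** *If $S'\subseteq S$ and $S'(M)\neq0$, then $(g_nS')(f)\ne0$ for some $n\geq 0$.*

*Proof.* Suppose not. We modify $U$ independently at many places, and obtain a densely ordered chain of subfunctors of $S$.

By simplicity of $S_n(M)$, we have $(g_nS')(M)=S_n(M)$. As in (2), choose $e:P\to Z$ with $Z$ f.d. such that $y:P\to Y$ factors through $e$ exactly when $[y]\in S'(Y)$. Let $W$ be a window for $S'$ containing the supports of $P$ and $Z$. Choose $0\le n_1<n_2<\cdots$ so that the sets $g_{n_k}W$ are pairwise disjoint.

Define a coherent subfunctor $T_k\subseteq S$ as follows. An element $y_0$ lies in $T_k(Y)$ if it begins a sequence $y_0,\dots,y_{n_k}$ with
$$(y_i,y_{i+1})\in\Gamma_i(Y)\quad(0\le i<n_k),\qquad y_{n_k}\in(g_{n_k}S')(Y).$$

For a finite set $\sigma$ of positive integers, let $U_\sigma$ be obtained from $U$ by pushing out along $g_{n_k}e:P_{n_k}\to g_{n_k}Z$ for all $k\in\sigma$. Then $f$ extends to $f_\sigma:U_\sigma\to M$. Let $x^\sigma\in S(U_\sigma)$ be the image of $x_0$. We claim that
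$$x^\sigma\in T_k(U_\sigma)\quad(k\in\sigma),\qquad f_\sigma(T_k(U_\sigma))=0\quad(k\notin\sigma).\tag{3}$$
The first assertion holds by construction. If $k\notin\sigma$, then $U\to U_\sigma$ is bijective on $g_{n_k}W$, so $(g_{n_k}S')(f_\sigma)=0$. Thus $f_\sigma$ kills the last term of each sequence defining $T_k(U_\sigma)$. Since the $\Gamma_i(M)$ are graphs of bijections, it kills the first term too.

For a binary word $w=w_1\dots w_r$ put
$$E_w=T_1*_1\bigl(T_2*_2(\cdots(T_r*_rS)\cdots)\bigr),$$
where $*_k$ is $\cap$ if $w_k=1$ and $+$ if $w_k=0$. Appending a zero does not change $E_w$. So $E_w$ depends only on the dyadic rational $0.w_1\dots w_r$.

Let $w<w'$ have the same length and first differ at position $k$. Since $T_k+(\cdots)\supseteq T_k\cap(\cdots)$, we have $E_w\supseteq E_{w'}$. Take $\sigma=\{i:w_i=1\}$. By (3), $x^\sigma\in E_w(U_\sigma)$. On the other hand,
$$E_{w'}\subseteq T_k+\sum_{i<k,\ w_i=0}T_i,$$
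so $f_\sigma$ kills $E_{w'}(U_\sigma)$. As $f_\sigma(x^\sigma)=m_0\ne0$, the inclusion $E_w\supseteq E_{w'}$ is strict.

Since $S\in\mathcal C_{\alpha+1}$, there is a least $\gamma$ such that some $E_w/E_{w'}$ with $w<w'$ lies in $\mathcal C_\gamma$. Necessarily $\gamma=\delta+1$ with $\delta\geq-1$. That factor has finite length modulo $\mathcal C_\delta$. Subdividing its interval often enough gives a factor in $\mathcal C_\delta$, a contradiction. ∎

Let $g\in G$ have infinite order. Call a homomorphism *$g$-local* if it has the form $\sum_{n\in\mathbb Z}u_n$, where the $u_n$ are homomorphisms vanishing outside $g^nW$, for one finite set $W$. Such a sum is finite at each object. The composite of a $g$-local map with any homomorphism is $g$-local.

The next proposition contains Theorem B.

**Proposition 3.2.** *Suppose that $H$ is not locally finite. Then $H$ has an element of infinite order. For any such element $g$, the following hold.*

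(a) *$M$ is locally f.d., its support is a finite union of $\langle g\rangle$-orbits, $[H:\langle g\rangle]<\infty$, and $S(M)\cong K$.*

(b) *Let $Y\in\mathcal D_\alpha$ and let $V$ be a vector space. Every map $u:M\otimes V\to Y$ or $u:Y\to M\otimes V$ with $S(u)=0$ is $g$-local.*

(c) *If moreover $Y$ is pure-injective, all linear maps $V\to S(Y)$ and $S(Y)\to V$ are induced by maps $M\otimes V\to Y$ and $Y\to M\otimes V$, respectively.*

(d) *$\alpha=\beta+1$ for some ordinal $\beta\ge0$.*

(e) *Every element of finite order in $H$ fixes a f.d. indecomposable module up to isomorphism.*

*Proof.* **An element of infinite order.** Take an infinite finitely generated subgroup $H_1\le H$, with a word length $|\cdot|$. Construct $U$ from a geodesic ray $(g_n)_{n\geq 0}$ in $H_1$. Let $W$ be a window for $S$ containing the supports of the finitely many $Q^{h_n}$. The set $E=\{e\in H_1:eW\cap W\ne\emptyset\}$ is finite. Let $c$ bound the lengths of its elements.

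Given $r$, let $S'$ be the intersection of the images of the projections $\Gamma^h\to S$ for $|h|\le r$. Then $S'(M)=S(M)$. By Lemma 3.1, some $y\in(g_nS')(U)$ has $f(y)\neq0$. For each $|h|\le r$, the relation $g_n\Gamma^h$ joins $y$ to an element of $(g_nhS)(U)$, whose image under $f$ is again nonzero.

Hence $g_nhW$ meets $\operatorname{supp}U\subseteq\bigcup_k g_kW$. So $g_nh\in g_kE$ for some $k$, and then $|k-n|\le r+c$. The ball of radius $r$ therefore has at most $(2r+2c+1)|E|$ elements. A finitely generated group of polynomial growth is virtually nilpotent [Gr]. Being infinite, $H_1$ has an element of infinite order.

**(a)** From now on construct $U$ from $g_n=g^n$, $n\in\mathbb Z$. Then $gU\cong U$.

The subfunctors $S'\subseteq S$ with $S'(M)\ne0$ are closed under finite intersections, since each has $S'(M)=S(M)$. Choose one with $\dim S'(U)$ minimal. Then $S'(U)\subseteq S''(U)$ for every other such $S''$.

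By Lemma 3.1, $S'(g^{-n}f)\ne0$ for some $n$. Using $g^{-n}U\cong U$ and $g^{-n}M\cong M$, we obtain $q:U\to M$ and $x\in S'(U)$ with $m:=q(x)\ne0$. Lemma 2.1(c) gives $s:M\to U$ with $s(m)=x$. Since $1-qs$ kills $m$ and $\operatorname{End}M$ is local, $qs$ is invertible. Replacing $q$ by $(qs)^{-1}q$, we have
$$qs=1,\qquad s(m)=x,\qquad q(x)=m.$$

Thus $M$ is a summand of $U$, which gives the first two assertions. The third follows because $H$ acts freely on $\operatorname{supp}M$. Finally, $S(M)$ is a f.d. simple module over a local $K$-algebra, so $S(M)=Km$.

We can now dualize. By (F2), $(dS,DM)$ is an $\alpha$-pair over $R^{op}$ with stabilizer $H$. Objectwise transposition gives a bijection
$$\operatorname{Hom}_R(Y,M\otimes V)\cong\operatorname{Hom}_{R^{op}}(DM,\operatorname{Hom}_K(Y,V)).\tag{4}$$
It preserves supports and sums. The transpose of $u$ sends the dual basis vector $m^*\in(dS)(DM)$ to $S(u)\in\operatorname{Hom}_K(S(Y),V)$.

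**(b)** Let $v:U\to Y$ satisfy $v(x_0)=0$. Then $v(x_n)=0$ for all $n$. Let $y_n:P_n\to Y$ be the map induced by $v$. By (2), the pair $(0,y_n)$ extends to $Q_{n-1}$, and $(y_n,0)$ extends to $Q_n$. These extensions, with zero on all other $Q_k$, define $v_n':U\to Y$.

The map $v-\sum_n v_n'$ vanishes on every $P_n$. So it is a sum of maps $v_n''$, where $v_n''$ is zero on every $Q_k$ with $k\ne n$. Hence $v$ is $g$-local, with the fixed set $W=\operatorname{supp}Q_{-1}\cup\operatorname{supp}Q_0$.

If $u:M\to Y$ has $S(u)=0$, this applies to $v=uq$, and $u=(uq)s$ is $g$-local with the same $W$. Choosing a basis of $V$ settles maps from $M\otimes V$. Maps to $M\otimes V$ follow from (4).

**(c)** Use Lemma 2.1(b), over $R$ with a basis of $V$, and over $R^{op}$ with (4).

**(d)** Put $\Gamma=\Gamma^g$. The projections $a:\Gamma\to S$ and $b:\Gamma\to gS$ have kernels and cokernels in $\mathcal C_\alpha$. We exclude three cases.

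If $\alpha=-1$, then $M$ is f.d., because $S$ is nonzero on some f.d. point. This is impossible as $H$ is infinite.

If $\alpha=0$, then $a$ and $b$ are bijective on all f.d. indecomposables except finitely many, say $X_1,\dots,X_r$. Let $X$ be a f.d. indecomposable with $S(X)\ne0$. Some $g^nX$ must be isomorphic to an $X_i$. Otherwise all the spaces $S(g^nX)$ would be isomorphic, although almost all of them vanish because $S$ has a window. For each $i$, only finitely many $S(g^nX_i)$ are nonzero. So $S$ is nonzero on only finitely many f.d. indecomposables, and has finite length. This contradicts $S\notin\mathcal C_0$.

Suppose that $\alpha$ is a limit ordinal. Then $a$ and $b$ are invertible on $\mathcal D_\gamma$ for some $\gamma<\alpha$. Write $U=\varinjlim U_k$, where $U_k$ is the colimit of the segment from $P_{-k}$ to $P_k$. The element $x$ comes from some $z\in S(U_k)$. Let $S^1\subseteq S$ be the image of the map $\operatorname{Hom}(U_k,-)\to S$ defined by $z$. Then $S^1(M)=Km$.

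For $Y\in\mathcal D_\gamma$, every map $U_k\to Y$ extends to $U$, by (2). As $x=s(m)$, every element of $S^1(Y)$ is therefore the image of $m$ under a map $M\to Y$.

Apply the same argument to $(dS,DM)$, enlarging $\gamma<\alpha$ if necessary. We obtain a quotient $S^2$ of $S$ with $S^2(M)=K$ such that, for $Y\in\mathcal D_\gamma$, every linear form on $S^2(Y)$ is induced by a map $Y\to M$.

Let $S^3$ be the image of $S^1\to S^2$, so that $S^3(M)=K$. If a point $Y\in\mathcal D_\gamma$ has $S^3(Y)\ne0$, there is a composite $M\to Y\to M$ that is nonzero on $S(M)$. This composite is invertible, so $Y\cong M$. By (F3), $S^3$ is simple modulo $\mathcal C_\gamma$. Then $S^3\in\mathcal C_{\gamma+1}\subseteq\mathcal C_\alpha$, contradicting $S^3(M)\ne0$.

**(e)** Let $h\in H$ have finite order. Choose an $h$-stable common window $W$ for $S$, $hS$ and $\Gamma^h$. The induced module $M'=M|_W\otimes_WR$ is f.d. and satisfies $hM'\cong M'$. The counit $M'\to M$ is bijective on $W$. So $S(M')=K$, and $\Gamma^h(M')$ is the graph of a bijection.

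In a decomposition of $M'$ into indecomposables, exactly one summand $X$ has $S(X)\ne0$. The relation $\Gamma^h$ gives $S(h^{-1}X)\ne0$. Since $h^{-1}X$ is also isomorphic to a summand of $M'$, we get $h^{-1}X\cong X$. ∎

## 4. Points of $A$ over a ranked point

Assume (H1) and (H2). Let $(S,M)$ be an $\alpha$-pair with stabilizer $H$. We say that a point $N$ of $A$ *lies over* $M$ if $N\in\mathcal D_\alpha$ and $S(N)\ne0$.

### 4.1 Infinite stabilizer

Let $H$ be infinite. By (H1), (H2) and Proposition 3.2, $H$ is virtually infinite cyclic and has no element of order $p$. It has a finite normal subgroup $H_0$ with $H/H_0$ infinite cyclic or infinite dihedral [SW, §5].

Lift a generator of the translation subgroup of $H/H_0$ to $g\in H$, and put $C=\langle g\rangle$. The index $[H:C]$ is $|H_0|$ or $2|H_0|$, respectively. In both cases it is the order of a finite subgroup of $H$, so it is nonzero in $K$.

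Put $\theta=\theta^g$. For a $C$-module $X\in\mathcal D_\alpha$, make $S(X)$ a $\Lambda$-module by
$$t_X=S(\epsilon_{g^{-1}})\circ\theta_X .$$
For an $R$-map $f:X\to Y$ between such modules, write $\tau f={}^{g^{-1}}f$. Naturality of $\theta$ gives
$$S(\tau f)=t_Y\,S(f)\,t_X^{-1}.\tag{5}$$

Any isomorphism $g^{-1}M\to M$ makes $M$ a $C$-module. Scale it so that $t_M=1$. For a $\Lambda$-module $V$, make $M\otimes V$ a $C$-module using $\epsilon_{g^{-1}}\otimes t$. Then $S(M\otimes V)=V$ as a $\Lambda$-module. Define the $A$-module
$$B(V)=\bigoplus_{hC\in G/C}h(M\otimes V)=\prod_{hC\in G/C}h(M\otimes V).$$
The sum equals the product because, by Proposition 3.2(a), only finitely many terms are nonzero at any object.

The functor $B$ is exact, commutes with sums and products, and preserves finite-dimensionality. We have $B(\Lambda)\cong F_\lambda M$, and hence $B(V)\cong F_\lambda M\otimes_\Lambda V$. Each value of $B(\Lambda)$ is $\Lambda$-free of finite rank. So $T\circ B$ is coherent for every $T\in\mathcal A$.

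**Lemma 4.1.** *If $N$ lies over $M$ and $V=S(N)$, then $N$ is a direct summand of $B(V)$.*

*Proof.* By Proposition 3.2(c), there are $R$-maps $N\to M\otimes V$ and $M\otimes V\to N$ inducing $1_V$. Let $f$ be either of them. We first make $f$ equivariant.

By (5) and Proposition 3.2(b), $\tau f-f=\sum_nw_n$ with $w_n$ supported in $g^nW$. The operator $\tau$ takes the maps supported in $g^{n+1}W$ bijectively to those supported in $g^nW$. Starting from $z_0=0$, we can therefore solve
$$\tau z_{n+1}-z_n=w_n\qquad(n\in\mathbb Z)$$
recursively in both directions, with $z_n$ supported in $g^nW$. Put $z=\sum_n z_n$. Then $\tau z-z=\tau f-f$, so $f-z$ is a $C$-map.

Each $z_n$ has finite support, so $(g^kS)(z_n)=0$ for large $k$. By (1), $S(z_n)=0$. The sum defining $z$ is finite on a window for $S$, so $S(z)=0$.

We thus obtain $C$-maps $u_0:N\to M\otimes V$ and $v_0:M\otimes V\to N$ inducing $1_V$. Let $u:N\to B(V)$ and $v:B(V)\to N$ be their adjoints. By (1),
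$$S(vu)=\sum_{hC\in G/C}S\bigl({}^h(v_0u_0)\bigr)=[H:C]\cdot1_V .$$
As $V\neq0$ and $\operatorname{End}_AN$ is local, $vu$ is invertible. ∎

### 4.2 Finite stabilizer

**Lemma 4.2.** *Let $H$ be finite and let $N$ lie over $M$. If $T\in\mathcal A$ and $T(N)\ne0$, then $T(F_\lambda M)\ne0$.*

*Proof.* **Step 1.** Let $Y$ be a product of copies of $M$, and let $\iota:F_\lambda Y\to F_\rho Y$ be the inclusion. We show that $T'(\iota)$ is bijective for every subquotient $T'$ of $\Phi S$.

By (1), $S(\iota)$ is bijective. It suffices to prove surjectivity for subfunctors $T'\subseteq\Phi S$. Each is the image of some $\operatorname{Hom}_A(X,-)$, with $X$ a f.d. $A$-module. So it suffices to find, for each $A$-map $\xi:X\to F_\rho Y$, an $A$-map $\xi':X\to F_\lambda Y$ with $S(\iota\xi')=S(\xi)$.

Let $\xi_0:X\to Y$ be the $R$-map adjoint to $\xi$, and put $S^*=\bigoplus_{h\in H}hS$. By (1), $S^*(\xi_0)$ determines $S(\xi)$. The adjoint of a finitely supported $R$-map $X\to Y$ lands in $F_\lambda Y$. Thus we need a finitely supported $\xi_0'$ with $S^*(\xi_0')=S^*(\xi_0)$.

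Decompose the locally f.d. $R$-module $X$ into points. Set $\xi_0'=0$ on the summands killed by $S^*$. Finitely many summands $L$ remain. On those that are f.d., set $\xi_0'=\xi_0$.

Let $L$ be a remaining summand of infinite dimension. The support of $X$ is a finite union of $G$-orbits. So there is an object $o$ with $(hL)(o)\ne0$ for infinitely many $h\in G$. These modules $hL$ are summands of $X$, and $X(o)$ is f.d., so they fall into finitely many isomorphism classes. Thus $L$ has infinite stabilizer. In particular $L\not\cong M$.

Since $S^*(L)\ne0$, the point $L$ belongs to a $\beta$-pair $(S',L)$ with $\beta\le\alpha$. Now $Y\in\mathcal D_\beta$, and $S'(Y)=0$ by Lemma 2.1(a). By (H1) and Proposition 3.2(b), $\xi_0|_L$ is an objectwise finite sum of finitely supported maps. Define $\xi_0'|_L$ by keeping the finitely many terms that are nonzero on a fixed window for $S^*$. This completes Step 1.

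**Step 2.** We find $w\in\operatorname{End}_RN$ with $\sum_{h\in H}{}^hw=1$.

Let $H_p$ be a Sylow $p$-subgroup of $H$, taken to be trivial if $p=0$. By (H2), it acts freely on the isomorphism classes of f.d. indecomposables. A f.d. $H_p$-module $X$ is therefore an $R$-direct sum $\bigoplus_{h\in H_p}X_h$, where the $X_h\cong hX_1$ pairwise have no common summand.

Let $e$ be the projection onto $X_1$. The element $c=\sum_{h\in H_p}{}^he$ is invariant and congruent to $1$ modulo the radical of $\operatorname{End}_RX$. So $c^{-1}e$ has $H_p$-trace $1$.

The existence of an endomorphism of trace $1$ passes to products and summands of $H_p$-modules. By (F1) over $R/H_p$, it passes to $N$. Dividing by $[H:H_p]$ gives $w$.

**Step 3.** By Lemma 2.1(d), we may assume that $T$ is a subquotient of $\Phi S$. By Lemma 2.1(b), there are $Y=M^I$ and $R$-maps $u_0:N\to Y$ and $v_0:Y\to N$ with $S(v_0u_0)=1$. Let $u:N\to F_\rho Y$ and $v:F_\lambda Y\to N$ be adjoint to $u_0$ and $wv_0$. By (1),
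$$S(v)\,S(\iota)^{-1}S(u)=\sum_{h\in H}S\bigl({}^h(wv_0u_0)\bigr)=\sum_{h\in H}S({}^hw)=1 .$$
By Step 1, all three maps on the left respect every subfunctor of $\Phi S$. Hence $T(N)$ is a retract of
$$T(F_\rho Y)=T(F_\rho M)^I\cong T(F_\lambda M)^I,$$
where the last isomorphism is Step 1 for $Y=M$. ∎

## 5. Proof of Theorem A

Choose one pair $(S,M)$ for each $G$-orbit of ranked points. Define a *test module*
$$Z(M)=\begin{cases}F_\lambda M&\text{if the stabilizer of $M$ is finite},\\ B(K(t))&\text{otherwise.}\end{cases}$$
In both cases $Z(M)$ is a filtered colimit of copies of $F_\lambda M$. So a coherent functor vanishing on $F_\lambda M$ vanishes on $Z(M)$.

Moreover, $S(Z(M))$ has finite length over $\operatorname{End}_AZ(M)$. In the first case this follows from (1). In the second, every value of $Z(M)$ is f.d. over $K(t)$, and hence so is $T(Z(M))$ for every $T\in\mathcal A$.

We prove two statements by induction on $\alpha\ge-1$, simultaneously for $R$ and $R^{op}$.

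**(I$_\alpha$)** $\Phi(\mathcal C_\alpha)\subseteq\mathcal A_\alpha$. In particular, $\mathcal E_\alpha\subseteq\mathcal D_\alpha$.

**(II$_\alpha$)** Let $(S,M)$ be a chosen $\alpha$-pair, and $N\in\mathcal E_\alpha$ a point with $S(N)\ne0$. Every $T\in\mathcal A$ that is nonzero on $N$ is nonzero on $Z(M)$.

Statement (I) is trivial at $-1$ and passes to limit ordinals.

Assume (I$_\alpha$) and (II$_\alpha$), and let $(S,M)$ be a chosen $\alpha$-pair. By (F3), each subquotient of $\Phi S$ outside $\mathcal A_\alpha$ is nonzero on $Z(M)$. So the length of $\Phi S$ modulo $\mathcal A_\alpha$ is at most the length of $S(Z(M))$. Every simple object of $\mathcal C/\mathcal C_\alpha$ is isomorphic to some $hS$, and $\Phi(hS)\cong\Phi S$. This proves (I$_{\alpha+1}$).

It remains to prove (II$_\alpha$), assuming (I$_\gamma$) for $\gamma\le\alpha$ and (II$_\gamma$) for $\gamma<\alpha$. For finite stabilizer this is Lemma 4.2. For infinite stabilizer we prove the following.

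**Claim.** *Let $(S,M)$ be any $\alpha$-pair with infinite stabilizer, with $g$ and $\theta$ as in §4.1. For every $N\in\mathcal E_\alpha$ and $\mu\in K^\times$, the operator $t-\mu$ is bijective on $S(N)$.*

The Claim makes $S(N)$ a $K(t)$-vector space. By Lemma 4.1, a point $N$ as in (II$_\alpha$) is then a summand of a direct sum of copies of $Z(M)$. This gives (II$_\alpha$).

*Proof of the Claim.* By Proposition 3.2(d), $\alpha=\beta+1$ with $\beta\ge0$. Let $a,b$ be the projections of $\Gamma=\Gamma^g$. Put $b'=S(\epsilon_{g^{-1}})\circ b:\Phi\Gamma\to\Phi S$, and
$$T_\mu=\ker(b'-\mu a)\in\mathcal A .$$
For an $A$-module $N\in\mathcal D_\alpha$, the map $a$ identifies $T_\mu(N)$ with the kernel of $t-\mu$ on $S(N)$. We show that $T_\mu$ has finite length modulo $\mathcal A_\beta$.

**Leading terms.** For every $R$-module $X$, with lengths $\ell$ taken over $\operatorname{End}_RX$,
$$\ell\bigl(T_\mu(F_\lambda X)\bigr)\le\sum_{h\in G}\ell\bigl((\ker a)(hX)\bigr).\tag{6}$$
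To see this, choose a function $\nu:G\to\mathbb Z$ with $\nu(gh)=\nu(h)+1$. Grade $\bigoplus_h\Gamma(hX)$ and $\bigoplus_hS(hX)$ by $\nu$. Then $a$ has degree $0$ and $b'$ has degree $-1$. So the top component of any element of $\ker(b'-\mu a)$ lies in $\ker a$. The filtration of this kernel by top degree is exhaustive and has zero intersection. Its associated graded module embeds in $\bigoplus_h(\ker a)(hX)$. This proves (6).

As $\ker a\in\mathcal C_\alpha$ vanishes on every $hM$, (6) gives $T_\mu(F_\lambda M)=0$. Hence $T_\mu(B(K(t)))=0$. By (F5), $T_\mu\circ B$ has finite length $\ell_0$ modulo the functors of finite length.

Next, $\ker a$ has finite length modulo $\mathcal C_\beta$. So it is nonzero on only finitely many points of $\mathcal D_\beta$, and its values there have finite length over the endomorphism rings. By (6), only finitely many chosen $\beta$-pairs have a test module on which $T_\mu$ is nonzero. Call their points $M_1,\dots,M_r$.

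Each $T_\mu(Z(M_i))$ has finite length $\ell_i$ over $\operatorname{End}_A Z(M_i)$. If $M_i$ has finite stabilizer, this follows from (6). Otherwise it follows from finite-dimensionality over $K(t)$.

**Counting subquotients.** Let $T\notin\mathcal A_\beta$ be a subquotient of $T_\mu$. Choose a point $N\in\mathcal E_\beta\subseteq\mathcal D_\beta$ with $T(N)\ne0$. There are two cases.

*Case 1: $N\notin\mathcal D_\alpha$.* Then $S'(N)\ne0$ for a chosen $\beta$-pair $(S',M')$. By (II$_\beta$), $T(Z(M'))\ne0$. So $T$ is nonzero on one of $Z(M_1),\dots,Z(M_r)$.

*Case 2: $N\in\mathcal D_\alpha$.* Since $T_\mu(N)\ne0$, the point $N$ lies over $M$. By Lemma 4.1, it is a summand of some $B(V)$. We show that $T\circ B$ has infinite length.

Otherwise, (F5) gives a f.d. module $V_0$ on which all nonzero subquotients of $T\circ B$ are nonzero. Let $T'\in\mathcal A$ be nonzero on $N$. By Lemma 2.1(d), $T$ and $T'$ have a common subquotient $T''$ that is nonzero on $N$. Then $T''\circ B\ne0$, so $T''$, and hence $T'$, is nonzero on $B(V_0)$. By (F4), $N$ is f.d. Again by (F4), this contradicts $N\in\mathcal E_\beta\subseteq\mathcal E_0$.

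Now take a chain of subfunctors of $T_\mu$ with all factors outside $\mathcal A_\beta$. At most $\ell_1+\dots+\ell_r$ factors fall under Case 1, and at most $\ell_0$ under Case 2. Therefore $T_\mu\in\mathcal A_{\beta+1}=\mathcal A_\alpha$. So $t-\mu$ is injective on $S(N)$ for all $N\in\mathcal E_\alpha$.

**Surjectivity.** Apply the injectivity statement over $R^{op}$, to the pair $(dS,DM)$, the same $g$, and the isomorphism $d(\theta^{-1}):dS\to g\,dS$. By (F2), $DN$ lies in the class $\mathcal E_\alpha$ for $A^{op}$. The resulting operator on $(dS)(DN)=D(S(N))$ is the transpose of $t_N^{-1}$. Hence $t_N^{-1}-\mu^{-1}$ is surjective, and so is $t_N-\mu$. This proves the Claim. ∎

The induction is complete, so $T\in\mathcal C_\alpha$ implies $\Phi T\in\mathcal A_\alpha$.

The converse is the direction due to [P2], and follows by another induction. At $-1$ it is faithfulness of $\Phi$, and it passes to limits. If it holds at $\alpha$, then $\Phi$ sends a chain with factors outside $\mathcal C_\alpha$ to a chain with factors outside $\mathcal A_\alpha$. So it holds at $\alpha+1$.

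Finally, every object of $\mathcal A$ is a subquotient of a finite sum of evaluation functors, and these lie in the image of $\Phi$. Hence $\mathcal C_\alpha=\mathcal C$ if and only if $\mathcal A_\alpha=\mathcal A$. This proves Theorem A. ∎

## 6. Proof of Theorem C, and an example

*Proof of Theorem C.* Each point $N$ of $A$ lies in $\mathcal D_\alpha\setminus\mathcal D_{\alpha+1}$ for a unique $\alpha$. So it lies over the point of a chosen $\alpha$-pair $(S,M)$. This pair is unique. Indeed, the functor of any other chosen $\alpha$-pair vanishes on all direct sums of translates of $M$, and hence on $N$, by Lemmas 4.1 and 4.2.

Suppose that the stabilizer $H$ is trivial. Then $S(F_\lambda M)=S(M)$ has length one. By Lemma 4.2 and (F3), $\Phi S$ is simple modulo the Serre subcategory generated by $\Phi(\mathcal C_\alpha)$. By Lemma 2.1(a), exactly one point $N_M$ lies over $M$.

Otherwise $H$ is torsion-free and virtually cyclic, so $H=C$ in §4.1. By (1), $S(B(V))=V$ as $\Lambda$-modules. As an $R$-module, $B(V)$ is a direct sum of translates of $M$. By Azumaya's theorem, any nonzero $A$-summand $N'$ of $B(V)$ has a translate of $M$ as an $R$-summand. Therefore $S(N')\ne0$.

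This has two consequences. First, the split monomorphism $N\to B(S(N))$ of Lemma 4.1, which $S$ sends to a bijection, is an isomorphism. Second, $B(V)$ is indecomposable exactly when $V$ is. Both $B$ and $S$ commute with sums and products, so they preserve pure-injectivity by (F1). Thus they give inverse bijections between the points of $\Lambda$ and the points over $M$.

By Theorem A, $\Phi S\in\mathcal A_{\alpha+1}\setminus\mathcal A_\alpha$. So some point $N\in\mathcal E_\alpha$ has $S(N)\ne0$. It lies over $M$ and has rank $\alpha+1$. In the first case it is $N_M$. In the second it is $B(K(t))$, by the Claim. ∎

**Example: (H2) cannot be omitted from the statement about filtrations.** Let $p>0$ and $G=\langle g_1,g_2\rangle\cong(\mathbb Z/p)^2$. Give the three arrows of the 3-Kronecker quiver the degrees $1,g_1,g_2$. Let $R\to A$ be the resulting connected Galois covering of its path algebra.

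Let $M$ have $K$ at every vertex of $R$ and identity maps on all arrows. Then $\operatorname{End}_RM=K$, so $V\mapsto M\otimes V$ is a fully faithful functor from $KG$-modules to $A$-modules. Let $S$ be the simple functor supported at $M$. Then $(\Phi S)(M\otimes V)\cong V$. Since $KG$ has infinite representation type, $\Phi S$ is nonzero on infinitely many f.d. indecomposables. Thus $S\in\mathcal C_0$ but $\Phi S\notin\mathcal A_0$.

## References

[CB] W. Crawley-Boevey, *Locally finitely presented additive categories*, Comm. Algebra 22 (1994).

[D1] P. Dowbor, *The pure-projective ideal of a module category*, Colloq. Math. 71 (1996).

[D2] P. Dowbor, *Stabilizer conjecture for representation-tame Galois coverings of algebras*, J. Algebra 239 (2001).

[DO] Yu. Drozd, S. Ovsienko, *Coverings of tame boxes and algebras*, preprint.

[DS] P. Dowbor, A. Skowroński, *Galois coverings of representation-infinite algebras*, Comment. Math. Helv. 62 (1987).

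[Ga] P. Gabriel, *The universal cover of a representation-finite algebra*, Lecture Notes in Math. 903, 1981.

[Gr] M. Gromov, *Groups of polynomial growth and expanding maps*, Publ. Math. IHÉS 53 (1981).

[He] I. Herzog, *The Ziegler spectrum of a locally coherent Grothendieck category*, Proc. London Math. Soc. 74 (1997).

[Kr] H. Krause, *The spectrum of a locally coherent category*, J. Pure Appl. Algebra 114 (1997).

[MP] R. Martínez-Villa, J. A. de la Peña, *Automorphisms of representation finite algebras*, Invent. Math. 72 (1983).

[P1] G. Pastuszak, *On Krull–Gabriel dimension and Galois coverings*, Adv. Math. 349 (2019), 959–991, and its corrigendum.

[P2] G. Pastuszak, *Covering theory, functor categories and the Krull–Gabriel dimension*, arXiv:2502.17115.

[Pr] M. Prest, *Purity, Spectra and Localisation*, Cambridge University Press, 2009.

[Sa] S. Sardar, *Krull–Gabriel dimension of skew group algebras*, arXiv:2601.11512.

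[SW] P. Scott, C. T. C. Wall, *Topological methods in group theory*, London Math. Soc. Lecture Note Ser. 36, 1979.

[Zi] M. Ziegler, *Model theory of modules*, Ann. Pure Appl. Logic 26 (1984).
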